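\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}

\title[Reflective $2$-elementary lattices]{Reflectivity of hyperbolic
  $2$-elementary lattices without Vinberg's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 20F55, 11H56}

\begin{document}

\begin{abstract}
  We give a short, computer-free proof of Alexeev's classification of
  the reflective even hyperbolic $2$-elementary lattices with
  $r+a=22$. As an application, we recover the rest of his list of
  reflective lattices and show that every even hyperbolic
  $2$-elementary lattice of rank at most $16$ is reflective.
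\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Picard lattice of a very general complex K3 surface with a
nonsymplectic involution is an even hyperbolic $2$-elementary lattice
$S$. It is specified by Nikulin's invariants $(r,a,\delta)$, which
satisfy $r+a\le22$. When $S$ is reflective, that is, when reflections
generate a subgroup of finite index in $O(S)$, the automorphisms and
elliptic pencils of the surface are governed by a finite Coxeter
diagram.

The range $r+a\le 18$ is treated in \cite{AN06} and the line $r+a=20$
in \cite{AE22}. Alexeev \cite{Ale22} settled the last line.

\begin{theorem}[Alexeev]\label{thm:main}
  An even hyperbolic $2$-elementary lattice with $r+a=22$ is
  reflective if and only if it is none of $(17,5,1)$, $(18,4,1)$,
  $(19,3,1)$.
\end{theorem}

In \cite{Ale22} reflectivity is proved by running Vinberg's algorithm
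on a computer. This produces diagrams with up to $118$ vertices, whose
completeness must then be verified. Non-reflectivity is deduced from
classification results of \cite{AE22}.

The proof given here computes no Coxeter diagram. Both directions come
from writing $S$ as the orthogonal complement in $II_{1,25}$ of a
definite $2$-elementary lattice $R$. A mirror of $II_{1,25}$ can cut
out a non-mirror of $S$ only if its root projects to a vector of
square $-\frac12$ in $R^*$. For the nine reflective lattices we write
down an $R$ with no such vector, using a binary code with two
generators. The other three are handled together inside one Niemeier
lattice. We use three classical results: Nikulin's theory of
discriminant forms, Conway's theorem on the Weyl vector of
$II_{1,25}$, and the existence of the Niemeier lattice of type
$A_{11}D_7E_6$.

The method also works away from the line $r+a=22$.

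\begin{theorem}\label{thm:others}
  The following even hyperbolic $2$-elementary lattices are
  reflective:
  \begin{enumerate}
  \item all those with $r\le16$;
  \item $(18,a,0)$ with $a\ne 8,10$;
  \item $(r,r,1)$ with $r\le 20$;
  \item $(17,1,1)$, $(19,1,1)$, $(20,2,1)$, $(22,2,0)$ and
    $(22,20,0)$.
  \end{enumerate}
\end{theorem}

This includes all the lattices shown to be reflective in
\cite{Ale22}. It also includes $(16,8,1)$ and $(16,10,1)$, which are
not among those listed in \cite[Sec.~3]{Ale22}. We do not rederive the
descriptions of the Coxeter diagrams given in that paper.

\smallskip

Restricting Conway's chambers to a sublattice is Borcherds' method
\cite{Bor87}. The closest precedent is \cite[Ex.~12.6]{Bor98}, on
sublattices of $II_{1,25}$ for which all projections of roots having
negative square are again roots. Proposition~\ref{prop:criterion} is
the form that this idea of Borcherds takes for $2$-elementary
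lattices. The lattice $(20,2,1)$, first treated in \cite{VK78}, was
studied through $II_{1,25}$ in \cite{Bor87}, and $(18,4,0)$ in
\cite{KK01}. Complements other than root lattices are used for
$(10,10,0)$ in \cite{BS19}. For $(16,6,1)$, a connection with
Borcherds' method was observed by Mukai, as reported in \cite{Ale22}.
The cases of Theorem~\ref{thm:others} with $\delta=0$ are in
\cite{Bor87,Bor00}. For non-reflectivity we use Vinberg's obstruction
at a cusp, as \cite{Ale22} does for $(17,5,1)$, and we find the cusps
by the Kneser--Nishiyama method \cite{Nis96}. Our contribution is the
choice of complements, which makes each direction of
Theorem~\ref{thm:main} a single short argument.

\smallskip

Section~\ref{sec:notation} states the results that we quote.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:line}, and
Theorem~\ref{thm:others} in Section~\ref{sec:others}.

\section{Definitions and notations}\label{sec:notation}

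Hyperbolic lattices have signature $(1,r-1)$, and $U$ is the
hyperbolic plane. The lattices $A_n$, $D_n$, $E_n$ and $I_{0,n}$ are
negative definite, the last with an orthogonal basis $e_1,\dots,e_n$,
$e_i^2=-1$. We write $L(c)$ for $L$ with its form multiplied by $c$.

An even lattice $L$ of rank $r$ is \emph{$2$-elementary} if
$L^*/L\simeq(\bZ/2)^a$. Then $2L^*\subset L$, so $y^2\in\frac12\bZ$ for
all $y\in L^*$. One sets $\delta=0$ if all these squares are integers,
and $\delta=1$ otherwise. A \emph{root} is a primitive vector of
negative square whose reflection preserves $L$. Thus the roots are the
$(-2)$-vectors and the $(-4)$-vectors lying in $2L^*$. In particular,
\begin{equation}\label{eq:root}
  y\in L^*,\quad y^2\in\{-\tfrac12,-1\}
  \quad\Longrightarrow\quad 2y\text{ is a root of }L.
\end{equation}

\subsection*{Chambers}
Let $L$ be hyperbolic, with open positive cone $\cC_L$. The mirrors
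$\alpha^\perp$ of the roots are locally finite in $\cC_L$ and divide it
into closed \emph{chambers}, which the reflection group permutes
simply transitively. So $L$ is reflective if and only if the
stabilizer $\Sym P\subset O(L)$ of a chamber $P$ is finite.

For $x\in\cC_L$, let $\Ch_L(x)$ be the set of chambers containing $x$.
It is finite and nonempty. It depends only on the signs ($+$, $0$ or
$-$) of the products of $x$ with the roots.

\subsection*{Discriminant forms}
We use the following results of Nikulin
\cite[\S\S1.5, 1.6 and Thm.~3.6.2]{Nik79}. Here $q_L$ is the
discriminant form on $L^*/L$.

\begin{enumerate}
\item[(N1)] The signature, $a$ and $\delta$ determine an indefinite
  even $2$-elementary lattice. In the hyperbolic case we denote it by
  $(r,a,\delta)$. Then $a\le r$ and $a\equiv r\bmod 2$; if $\delta=0$
  then $r\equiv2\bmod4$; and if $a\le1$ then $r\equiv 2\pm a\bmod 8$.
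\item[(N2)] If nondegenerate sublattices $A$, $B$ of an even
  unimodular lattice $\Lambda$ are each other's orthogonal
  complements, then $\Lambda/(A\oplus B)\subset A^*/A\oplus B^*/B$ is
  the graph of an isomorphism $q_A\simeq -q_B$. Conversely, any such
  isomorphism defines such a $\Lambda$. An isometry of $A$ acting
  trivially on $A^*/A$ extends to $\Lambda$ by the identity on $B$.
\end{enumerate}

\subsection*{Conway's theorem}
For each chamber $C$ of $II_{1,25}$ there is a unique isotropic
lattice vector $w_C$ on the boundary of the positive cone such that
the simple roots of $C$ are exactly the $(-2)$-vectors $\alpha$ with
$\alpha\cdot w_C=1$ \cite{Con83}. (This rests on the covering radius of
the Leech lattice, for which \cite{Bor85} gives a conceptual proof.)
Clearly $w_C$ is primitive and determines $C$. All we need is the
consequence that
\begin{equation}\label{eq:conway}
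  w_C^2=0,\qquad w_C\cdot w_{C'}>0\ \text{ for } C\ne C',\qquad
  w_{gC}=g\,w_C
\end{equation}
for all isometries $g$ preserving the positive cone.

\section{Lattices on the line \texorpdfstring{$r+a=22$}{r+a=22}}
\label{sec:line}

By (N1), a lattice with $r+a=22$ is either one of the three exceptions
in Theorem~\ref{thm:main} or one of the nine lattices in
Table~\ref{tab:codes}.

\subsection*{The reflective lattices}

\begin{proposition}\label{prop:criterion}
  Let $S=(r,a,\delta)$. Suppose that there is an even negative
  definite $2$-elementary lattice $R$ with invariants
  $(26-r,a,\delta)$ such that
  \begin{equation}\label{eq:good}\tag{$*$}
    R\text{ has a vector of square }-2,\quad\text{and}\quad
    R^*\text{ has no vector of square }-\tfrac12.
  \end{equation}
  Then $S$ is reflective.
\end{proposition}

\begin{proof}
  By (N1), $S\oplus E_8(-1)^3\simeq R(-1)\oplus U^{r-1}$, so
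  $q_S\simeq-q_R$. By (N2), $S$ and $R$ are each other's orthogonal
  complements in $\Lambda=II_{1,25}$. Let $P$ be a chamber of $S$.

  We claim that each root $\alpha=\alpha_S+\alpha_R\in S^*\oplus R^*$
  of $\Lambda$ has constant sign on the interior of $P$. If
  $\alpha_S^2\ge0$, the sign is constant on all of $\cC_S$. Otherwise
  $\alpha_R^2>-2$, so $\alpha_R^2\in\{0,-1,-\frac32\}$ by
  \eqref{eq:good}. In the first case $\alpha$ is a root of $S$. In the
  other two, $2\alpha_S$ is a root of $S$ by \eqref{eq:root}. This
  proves the claim.

  So the finite set $F=\Ch_\Lambda(x)$ is the same for all $x$ in the
  interior of $P$. The reflection in a $(-2)$-vector of $R$ fixes $x$
  and fixes no chamber, so $|F|\ge2$. By \eqref{eq:conway}, the vector
  \[
    \rho=\sum_{C\in F}w_C
  \]
  has $\rho^2>0$. Hence $\rho^\perp$ is definite, and the stabilizer
  of $\rho$ in $O(\Lambda)$ is finite. The elements of $\Sym P$ acting
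  trivially on $S^*/S$ form a subgroup of finite index. Their
  extensions to $\Lambda$ permute $F$, and so fix $\rho$. Therefore
  $\Sym P$ is finite.
\end{proof}

We produce $R$ by a variant of Construction~A \cite[Ch.~7]{CS99}.

\begin{lemma}\label{lem:code}
  Let $N$ be $I_{0,k}$ or $I_{0,k}\oplus E_8$ with $k\ge1$, and let
  $m$ be its rank. Let $u_1,\dots,u_j\in N$ be independent modulo
  $2N$, with squares divisible by $4$ and even pairwise products.
  Suppose that each $e_i$ has odd product with some $u_l$. Put
  \[
    N_0=2N+\bZ u_1+\dots+\bZ u_j,\qquad R=N_0(\tfrac12).
  \]
  Then $R$ is an even $2$-elementary lattice satisfying
  \eqref{eq:good}. Its invariants are $(m,m-2j,\delta)$, where
  $\delta=0$ if and only if $c=e_1+\dots+e_k$ lies in $N_0$.
\end{lemma}

\begin{proof}
  The hypotheses on squares and products make $R$ integral and even.
  As a group,
  \[
    R^*=\{x\in N:\ x\cdot u_l\in2\bZ\text{ for all }l\},
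  \]
  with the products taken in $N$. So $2R^*\subset 2N\subset R$. The
  indices of $R$ and $R^*$ in $N$ are $2^{m-j}$ and $2^j$, which gives
  $a=m-2j$. Since $x^2\equiv x\cdot c\bmod 2$ in $N$, we have
  $\delta=0$ exactly when $c$ has even product with all of $R^*$, that
  is, when $c\in N_0$.

  The vector $2e_1$ has square $-2$ in $R$. A vector of square
  $-\frac12$ in $R^*$ would have square $-1$ in $N$, so it would be
  some $\pm e_i$. But $e_i\notin R^*$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, reflective cases]
  Write $[i,l]=e_i+e_{i+1}+\dots+e_l$. Let $\beta_1,\dots,\beta_4$ be
  simple roots of $E_8$ forming a chain, so that
  $\beta_1\cdot\beta_2=1$ and
  $\beta_1\cdot\beta_4=\beta_2\cdot\beta_4=0$. Take $N$, $u_1$, $u_2$
  from Table~\ref{tab:codes}.

  In every row $m=26-r$, so $m-4=a$. The squares $u_1^2,u_2^2$ are
  $-4$ or $-8$, and $u_1\cdot u_2$ is $0$, $-2$ or $-4$. The two
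  intervals cover $\{1,\dots,k\}$, and neither does so alone. Finally,
  $c\in N_0$ in the two rows where the intervals are disjoint and in
  no others, and these are the rows with $\delta=0$. Now apply
  Lemma~\ref{lem:code} and Proposition~\ref{prop:criterion}.
\end{proof}

\begin{table}[htbp]
  \centering
  \begin{tabular}{llll}
    \toprule
    $S$ & $N$ & $u_1$ & $u_2$\\
    \midrule
    $(20,2,1)$  & $I_{0,6}$  & $[1,4]$ & $[3,6]$\\
    $(18,4,0)$  & $I_{0,8}$  & $[1,4]$ & $[5,8]$\\
    $(16,6,1)$  & $I_{0,10}$ & $[1,4]$ & $[3,10]$\\
    $(14,8,0)$  & $I_{0,12}$ & $[1,4]$ & $[5,12]$\\
    $(14,8,1)$  & $I_{0,12}$ & $[1,8]$ & $[5,12]$\\
    $(12,10,1)$ & $I_{0,14}$ & $[1,4]$ & $[3,14]$\\
    \midrule
    $(15,7,1)$  & $I_{0,3}\oplus E_8$ & $[1,2]+\beta_1$
                & $[2,3]+\beta_2$\\
    $(13,9,1)$  & $I_{0,5}\oplus E_8$ & $[1,2]+\beta_1$
                & $[2,5]+\beta_2+\beta_4$\\
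    $(11,11,1)$ & $I_{0,7}\oplus E_8$ & $[1,2]+\beta_1$
                & $[2,7]+\beta_2$\\
    \bottomrule
  \end{tabular}
  \smallskip
  \caption{Complements for the reflective lattices with $r+a=22$}
  \label{tab:codes}
\end{table}

\subsection*{The lattices $(17,5,1)$, $(18,4,1)$, $(19,3,1)$}

The next lemma is Vinberg's obstruction. We include a proof by a
standard argument, cf.\ \cite[Sec.~3]{BM22}.

\begin{lemma}\label{lem:cusp}
  Let $K$ be an even negative definite $2$-elementary lattice. If some
  nonzero $v\in K$ is orthogonal to all roots of $K$, then
  $S=U\oplus K$ is not reflective.
\end{lemma}

\begin{proof}
  Let $f_1,f_2\in U$ be isotropic vectors with $f_1\cdot f_2=1$. For
  $t\in\bR$ put
  \[
    x_t=(3-\tfrac12t^2v^2)f_1+f_2+tv,
    \qquad\text{so that}\quad x_t^2=6.
  \]
  Let $\alpha=b_1f_1+b_2f_2+\kappa$, with $\kappa\in K$, be a root
  orthogonal to some $x_t$. The vector $\alpha-b_2x_t$ is orthogonal
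  to $f_1$, so its square $\alpha^2+6b_2^2$ is at most $0$. Since
  $\alpha^2\ge-4$, we get $b_2=0$. Then $\kappa$ is a root of $K$, and
  $\alpha\cdot x_t=b_1$ for all $t$. Thus every root has constant sign
  along the path $x_t$, and $\Ch_S(x_0)=\Ch_S(x_1)$.

  The Eichler transvection $g\in O(S)$ given by
  \[
    f_1\mapsto f_1,\qquad f_2\mapsto f_2+v-\tfrac12v^2f_1,\qquad
    \kappa\mapsto\kappa-(\kappa\cdot v)f_1\quad(\kappa\in K)
  \]
  sends $x_t$ to $x_{t+1}$. So it has infinite order and permutes the
  finite set $\Ch_S(x_0)$. Hence some positive power of $g$ preserves
  a chamber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, non-reflective cases]
  Let $M$ be the negative definite even unimodular lattice of rank
  $24$ with root system $A_{11}D_7E_6$ \cite[Ch.~16]{CS99}. Let
  $R\subset M$ be spanned by simple roots forming the following
  subdiagrams.
  \[
    \begin{array}{c|ccc}
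      S & \text{in }A_{11} & \text{in }D_7 & \text{in }E_6\\ \hline
      (19,3,1) & A_1 & D_6 & \emptyset\\
      (18,4,1) & A_1 & D_6 & A_1\\
      (17,5,1) & A_1 & D_4 & D_4
    \end{array}
  \]
  The nonzero discriminant classes have representatives of square
  $-\frac12$ for $A_1$, of square $-1$ for $D_4$, and of square $-1$
  or $-\frac32$ for $D_6$. So in all three cases
  \begin{equation}\label{eq:short}
    \text{every class in }R^*/R\text{ contains a vector }y
    \text{ with }y^2\ge-\tfrac52.
  \end{equation}
  If $R$ were not primitive, \eqref{eq:short} would give a root of $M$
  in $(R\otimes\bQ)\setminus R$. This is impossible because $R$ is
  spanned by simple roots. So (N2) applies to $R$ and $K=R^\perp$, and
  $U\oplus K$ is the lattice $S$ in the table, by (N1).

  Let $\kappa$ be a root of $K$. We claim that $M$ has a root
  $\alpha=z+y$ with $z$ a nonzero multiple of $\kappa$, $y\in R^*$ and
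  $y^2\in\{0,-1\}$. If $\kappa^2=-2$, take $\alpha=\kappa$. If
  $\kappa^2=-4$, then $z=\kappa/2\in K^*$ has square $-1$. By (N2) and
  \eqref{eq:short} there is $y\in R^*$ with $z+y\in M$ and
  $(z+y)^2\ge-\frac72$. As $M$ is even, $(z+y)^2=-2$ and $y^2=-1$.

  Now realize $A_{11}$ in $I_{0,12}$ as usual, with the chosen $A_1$
  spanned by $e_1-e_2$, and put
  \[
    v=5(e_1+e_2)-(e_3+\dots+e_{12})\in K.
  \]
  The only roots of $M$ not orthogonal to $v$ are $\pm(e_i-e_l)$ with
  $i\le2<l$. Their projections to $R^*$ are $\pm\frac12(e_1-e_2)$, of
  square $-\frac12$, so $\alpha$ is not among them. Hence
  $v\cdot z=v\cdot\alpha=0$. Thus $v$ is orthogonal to every root of
  $K$, and Lemma~\ref{lem:cusp} completes the proof.
\end{proof}

\section{Applications to other \texorpdfstring{$2$}{2}-elementary
  lattices}\label{sec:others}

We need two known reductions, both also used in \cite{Ale22}. The
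first is a case of a result of Bugaenko \cite{Bug92}.

\begin{lemma}\label{lem:summand}
  Let $S$ be an even hyperbolic $2$-elementary lattice. If
  $L=S\oplus A_1$ is reflective, then so is $S$.
\end{lemma}

\begin{proof}
  Let $\alpha$ be a root of $L$ whose component $\alpha_S\in S$ has
  negative square. Then $\alpha_S=\alpha$ or $\alpha_S^2=-2$, so
  $\alpha_S$ is a root of $S$. Hence $\Ch_L(x)$ is constant for $x$ in
  the interior of a chamber $P$ of $S$. The group $\Sym P$ permutes
  this finite set with finite stabilizers, so it is finite.
\end{proof}

If $T=(r,a,0)$, then $T^*(2)$ is even, with dual group $\frac12T$, so
it is the lattice $(r,r-a,0)$.

\begin{lemma}\label{lem:dual}
  Let $T=(r,a,0)$, and let $n=0$ or $n\equiv2\bmod4$. Then
  $T\oplus D_n$ is reflective if and only if $T^*(2)\oplus A_1^n$ is.
\end{lemma}

\begin{proof}
  Consider $S=T\oplus D_n$ and $S'=T^*\oplus I_{0,n}$ in the same
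  rational space. The vectors of $D_n^*\setminus I_{0,n}$ have
  nonintegral squares, so
  \[
    S'=\{x\in S^*: x^2\in\bZ\},\qquad
    S=\{x\in (S')^*: x^2\in2\bZ\}.
  \]
  Hence $O(S)=O(S')$. Finally, $S'(2)=T^*(2)\oplus A_1^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
  Theorem~\ref{thm:main} covers $(16,6,1)$, $(18,4,0)$ and
  $(20,2,1)$. Proposition~\ref{prop:criterion} also applies to the
  following lattices, where a pair $(N,u_1)$ stands for the lattice of
  Lemma~\ref{lem:code} with $j=1$.
  \[
    \begin{array}{c|c@{\qquad\quad}c|c}
      S & R & S & R\\ \hline
      (22,2,0) & D_4 & (18,6,0) & (I_{0,8},\ [1,8])\\
      (19,1,1) & E_7 & (16,2,1) & D_{10}\\
      (18,0,0) & E_8 & (16,4,1) & D_4\oplus D_6\\
      (18,2,0) & D_8 & (16,8,1) & (I_{0,2}\oplus E_8,\ [1,2]+\beta_1)
    \end{array}
  \]

  Now apply Lemma~\ref{lem:dual}. With $n=0$ it gives $(22,20,0)$ and
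  $(18,a,0)$ for $a\ge12$. With $T=U$ and $n=18$ it takes $(20,2,1)$
  to $(20,20,1)$, and then Lemma~\ref{lem:summand} gives (3). Next
  take $n=6$ and
  \[
    T=U\oplus E_8,\quad U\oplus D_8,\quad U\oplus D_4^2,\quad
    U(2)\oplus D_4^2.
  \]
  This takes $(16,a,1)$ to $(16,18-a,1)$ for $a=2,4,6,8$. By (N1) we
  now have all lattices of rank $16$. For $r<16$ the lattice
  $S\oplus A_1^{16-r}$ has rank $16$, so Lemma~\ref{lem:summand}
  gives~(1).

  There remains $(17,1,1)=U\oplus E_8\oplus E_7$, whose diagram is due
  to Nikulin, see \cite{AN06}. Here we use Vinberg's criterion
  \cite{Vin75} in the following form. Suppose that finitely many
  $(-2)$-vectors span $S\otimes\bQ$, have pairwise products in
  $\{0,1,2\}$, and form a connected diagram. If every connected
  parabolic subdiagram is a component of a parabolic subdiagram of
  rank $r-2$, then $S$ is reflective.

  The standard $\widetilde E_8$ and $\widetilde E_7$ in
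  $U\oplus E_8\oplus E_7$, joined by a $(-2)$-vector $d_{10}\in U$,
  form a chain $d_2,\dots,d_{17}$ with two more vertices $b$ and $b'$
  attached to $d_4$ and $d_{14}$. Add the $(-2)$-vector
  \[
    d_1=b+d_3+2(d_4+\dots+d_{14})+d_{15}+b'-d_{17}.
  \]
  It has $d_1\cdot d_2=1$ and $d_1\cdot d_{17}=2$, and is orthogonal to
  the other vertices. The connected parabolic subdiagrams are two
  copies each of $\widetilde E_8$ and $\widetilde E_7$, one
  $\widetilde D_{14}$ and one $\widetilde A_1$. They pair up into
  $\widetilde E_8\widetilde E_7$ (twice) and
  $\widetilde D_{14}\widetilde A_1$, each of rank~$15$.
\end{proof}

\end{document}
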